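\documentclass[12pt]{amsart}
\usepackage{amssymb}

\title{The connectivity of $K(n)$-acyclic finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{definition}[equation]{Definition}
\newtheorem{lemma}[equation]{Lemma}

\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\End}{End}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Si}{\Sigma^{\infty}}

\begin{document}

\begin{abstract}
We determine how low the bottom cell of a finite complex can lie if its reduced Morava $K$-theory $K(n)$ vanishes. By work of Ravenel--Wilson and Bousfield, such a complex has no reduced mod $p$ homology in dimensions $\le n$. We show that for every prime and every $n$ there is one with homology in dimension $n+1$. Thus the integer $d_n$ of Bousfield's unstable telescopic homotopy theory equals $n+2$. The complexes are obtained by looping down a stable example one dimension at a time. It follows that $K(\Z/p,n+1)$ is a union of $K(n)$-acyclic finite complexes.
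\end{abstract}

\maketitle

\section{\bf Type, connectivity and the numbers $d_n$}\label{intro}

Fix a prime $p$, possibly $2$, and an integer $n\ge 1$. All spectra, including the sphere $S$ and suspension spectra, are localized at $p$. The type of a finite spectrum $U$ is the least $i$ with $K(i)_*U\ne 0$. By \cite{HS}, a finite spectrum of type $i$ has a $v_i$ self map $v:\Sigma^dU\to U$, and the cofiber of any positive power of $v$ has type $i+1$. Here $v=p$ if $i=0$, and $d>0$ otherwise. The acyclic spectra of the homology theory $v^{-1}[U,-]_*$ depend only on $i$, and are those of the telescope $T(i)$. We put
\[E=T(0)\vee T(1)\vee\dots\vee T(n),\]
and write $X_E$ for the Bousfield localization of a space $X$. A space or spectrum is called {\it acyclic} if its reduced $E$-homology is zero. For a finite complex this is the same as being $K(n)$-acyclic \cite{Rav}.

The setting for this paper is Bousfield's unstable periodic homotopy theory \cite{BO94}, \cite{BO01}. He defines the localization $L_n^f$ of spaces to be the nullification with respect to a finite suspension of type $n+1$. In contrast with the stable situation, the result depends on the connectivity of the complex chosen, and he takes this to be as small as possible.

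\begin{definition}[See Section 4 of \cite{BO01}]
The number $d_n$ is the least integer $d$ for which there is a finite $p$-torsion suspension $\Sigma V$ of type $n+1$ with $\tilde H_d(\Sigma V;\Z/p)\ne 0$.
\end{definition}

This number enters the main statements of the theory. For instance, the $v_n$-periodic homotopy category is realized as a category of $d_n$-connected spaces in \cite{BO01}, and Heuts uses the same model to identify it with a category of Lie algebras \cite{Heu}.

The calculation of the Morava $K$-theory of Eilenberg--Mac\,Lane spaces \cite{RW}, together with an argument of Bousfield \cite{BO82}, gives $d_n\ge n+2$. We recall the argument in Lemma \ref{symmetric}. The Moore space shows that $d_0=2$. For odd $p$, Cohen and Neisendorfer \cite{CN} desuspended the Adams map to a map with target $S^2\cup_pe^3$, and this gives $d_1=3$. For general $n$ the only upper bounds known to us come from the constructions of Mitchell \cite{Mit} and Smith (see \cite{Rav}), or from desuspending a finite spectrum, and they grow at least exponentially. Indeed the cells of a spectrum of type $n+1$ span at least $2p^n-1$ dimensions, so Freudenthal's theorem cannot do better, even when applied to the Smith--Toda complexes recently announced in \cite{OAI}.

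The corresponding question for infinite complexes, namely which Eilenberg--Mac\,Lane spaces are $T(n)$-acyclic (see Section 2 of \cite{Kuhn}), was answered by Carmeli, Schlank and Yanovski \cite{CSY}. Barkan, Heuts and Shi \cite{BHS} have since compared $T(n)$-homology equivalences of spaces with $v_n$-periodic equivalences. We settle the question for finite complexes.

\begin{theorem}\label{main}
Let $\pi$ be a nonzero finite abelian $p$-group. There is an $n$-connected finite $p$-torsion complex $V$ of type $n+1$ with $\pi_{n+1}V\cong\pi$. Consequently $d_n=n+2$ for every $n$ and every prime.
\end{theorem}

It follows that the acyclicity of Eilenberg--Mac\,Lane spaces is always accounted for by finite complexes.

\begin{theorem}\label{postnikov}
Let $X$ be a connected space with finitely many nontrivial homotopy groups, all of them finite $p$-groups. Then $X$ is equivalent to the mapping telescope of a sequence of $K(n)$-acyclic finite complexes if and only if it is $n$-connected.
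\end{theorem}

The proof gives no useful bound on the dimension of the top cell of $V$, and we do not know how small this can be.

The strategy loosely resembles that of Bendersky and Thompson \cite{BT}. They find low-dimensional homotopy in the $K$-completion of a sphere by constructing a resolution stably and looping it down. This is possible because the $K$-theory of an infinite loop space is controlled by that of the spectrum, apart from a correction coming from low-dimensional Eilenberg--Mac\,Lane spaces. We also begin with a stable solution and loop it down, and the Eilenberg--Mac\,Lane correction is what stops us in dimension $n+1$. Looping destroys finiteness, so we loop only once at each step and then cut the loop space back to a finite acyclic complex. The construction which does this, Theorem \ref{truncation}, is the new ingredient.

\section{\bf The loop space of an acyclic complex}\label{loops}

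We regard a space as an $\infty$-groupoid, so that we may speak of functors from it to spectra and of their homotopy limits and colimits. We need two known theorems.

\begin{theorem}[Theorems A and E of \cite{CSY}]\label{csy}
Let $X$ be a connected space with finitely many nontrivial homotopy groups, all finite.
\begin{enumerate}
\item If $X$ is $i$-connected, then it is $T(i)$-acyclic.
\item For functors from $X$ to the category of $T(i)$-local spectra, the colimit and the limit, formed in that category, are naturally equivalent.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bousfield \cite{BO94}, Dror Farjoun--Smith \cite{DFS}]\label{gem}
If $V$ is $2$-connected and $\Omega V$ is acyclic, then $(\Omega^2V)_E$ is a product of Eilenberg--Mac\,Lane spaces.
\end{theorem}

The second theorem is usually stated for the localization $L_f$ at a map $f$: if $L_{\Sigma f}V\simeq *$, then $L_{\Sigma^2f}V$ is a product of Eilenberg--Mac\,Lane spaces. Our form follows from the equivalence $L_f\Omega\simeq\Omega L_{\Sigma f}$ by taking $L_f$ to be $E$-localization. See Chapters 3 and 4 of \cite{DF}.

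Here are the two properties of a loop space which will allow us to cut it back.

\begin{definition}
A family of spectra $\{W_\lambda\}$ is {\em uniformly acyclic} if there is a map $\iota:S\to F$ to a finite acyclic spectrum such that every $W_\lambda\wedge\iota:W_\lambda\to W_\lambda\wedge F$ has a retraction. Equivalently, if $t:J\to S$ is the fiber of $\iota$, then every $W_\lambda\wedge t$ is null.
\end{definition}

We apply this term also to a single spectrum. It is the analogue of being killed by a fixed power of $p$. Its formal properties are collected in Lemma \ref{uniform} in the appendix.

For a pointed connected space $B$, let $P_B$ be the functor which sends $b\in B$ to $\Si_+$ of the space of paths from the basepoint to $b$. Collapsing the path spaces gives a natural transformation $\epsilon:P_B\to\underline{S}$ to the constant functor.

\begin{definition}
The space $B$ is {\em amenable} if the natural transformation $L_{T(i)}\epsilon$ has a section for each $0\le i\le n$.
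\end{definition}

Such a section is an invariant mean on the group $\Omega B$. The word is used in a closely related sense in \cite{CSY}.

\begin{theorem}\label{example}
Let $V$ be an $(n+1)$-connected finite $p$-torsion complex with $\Omega V$ acyclic. Put $B=\Omega V\vee\Sigma\Omega V$. Then:
\begin{enumerate}
\item $\Si\Omega V$ is uniformly acyclic.
\item The map $\Omega B\to\Omega^2V\to K(\pi_{n+2}V,n)$ is an $E$-equivalence. In particular $\Omega B$ is acyclic if $V$ is $(n+2)$-connected.
\item $B$ is amenable.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $R=\Si_+\Omega V$. A finite cell structure on $V$ lifts to the path space and exhibits $S$ as a finite cell $R$-module. So the fiber $I$ of $R\to S$ is a finite cell $R$-module as well. As a spectrum $I$ is $\Si\Omega V$, which is acyclic. The spectrum $\End_R(I)$ is built from finitely many suspensions of $I$, so it too is acyclic. By Lemma \ref{extension} the unit $S\to\End_R(I)$ extends over a finite acyclic spectrum $F$. The adjoint $I\wedge F\to I$ is the retraction required in (1).

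For (2), the map $B\to\Omega V$ is obtained by attaching a cone on $\Sigma\Omega V$, so $\Omega B\to\Omega^2V$ is an $E$-equivalence by Lemma \ref{cone}. Write $G=\Omega^2V$, $\pi=\pi_{n+2}V$ and $G'=K(\pi,n)$. The space $G$ is $(n-1)$-connected, and its homotopy groups are finite $p$-groups. For $k\ge n$ the map $\tau_{\le k}G\to G'$ from the $k$th Postnikov section has acyclic fiber by Theorem \ref{csy}(1), so it is an $E$-equivalence. Taking $k\ge j$, we see that
\[[G',K(A,j)]\to[G,K(A,j)]\]
is bijective whenever $K(A,j)$ is $E$-local. By Theorem \ref{gem}, applied to $V$ and to $K(\pi,n+2)$, both $G_E$ and $G'_E$ are products of Eilenberg--Mac\,Lane spaces. The factors are retracts, hence $E$-local. Thus $[G'_E,L]\to[G_E,L]$ is bijective for $L=G_E$ and for $L=G'_E$, and $G_E\to G'_E$ is an equivalence.

For (3), let $X=K(\pi,n+1)$. By (2), the map $B\to X$ induces an objectwise $E$-equivalence from $P_B$ to the pullback of $P_X$, commuting with $\epsilon$. So it is enough to show that $X$ is amenable. For $i<n$ the map $L_{T(i)}\epsilon$ is an equivalence, since $\Omega X$ is $T(i)$-acyclic. For $i=n$, note that the homotopy colimit of $\epsilon$ is the inclusion of the basepoint $S\to\Si_+X$, which is a $T(n)$-equivalence. By Theorem \ref{csy}(2), the map $\holim_XL_{T(n)}\epsilon$ is an equivalence. The group $\pi_0\holim_XM$ consists of the homotopy classes of natural transformations $\underline S\to M$. Hence $\underline S\to L_{T(n)}\underline S$ lifts to $L_{T(n)}P_X$, which gives the section.
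\end{proof}

\section{\bf Finite approximations of some loop spaces}\label{approximations}

In this section and the next, $B$ is a simply connected space whose homotopy groups are finite $p$-groups. We give it a cell structure with finite skeleta $B^k$. A {\it local finite complex} is a simply connected space built from finitely many $p$-local cells. For a map of spaces $f$, we write $D(f)$ for the fiber of $\Si f$. Sequences are indexed by all sufficiently large integers $N$, and we discard finitely many terms whenever convenient.

\begin{definition}
An {\em approximation} of $B$ is a sequence of maps $f_N:Y_N\to B$ from local finite complexes such that, for some constant $c$, the dimension of $Y_N$ is at most $N+c$ and $f_N$ is $(N-c)$-connected.

A sequence of finite spectra $Z_N$ is {\em narrow} if, for some constant $c$, the cells of $Z_N$ lie in dimensions between $N-c$ and $N+c$.
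\end{definition}

No bound is placed on the number of cells. The point of the second definition is that a narrow sequence eventually lies in the stable range.

\begin{theorem}\label{truncation}
Suppose that $B=B_0\vee\Sigma B_0$, that $\Si B_0$ is uniformly acyclic, and that $B$ is amenable. Then $B$ has an approximation $f_N:Y_N\to B$ for which $\{D(f_N)\}$ is uniformly acyclic. In particular each $Y_N$ is acyclic.
\end{theorem}

The plan is to start from a skeleton of $B$ and to kill its $E$-homology by attaching cells near the top dimension. We first solve the stable problem. The summand $\Sigma B_0$ is there to cancel a finiteness obstruction, by the familiar device of Mather and Thomason (see \cite{Tho}).

\begin{lemma}\label{stable}
Under the hypotheses of Theorem \ref{truncation}, let $f_N$ be the $p$-localization of the inclusion $B_0^N\vee\Sigma B_0^N\to B$. There are a narrow sequence $Z_N$ and maps $Z_N\to D(f_N)$ whose cofibers are uniformly acyclic.
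\end{lemma}

\begin{proof}
Sequences of spectra form a triangulated category, in which the uniformly acyclic sequences are a thick subcategory by Lemma \ref{uniform}. Let $\mathcal Q$ be the Verdier quotient. We must find maps $Z_N\to D(f_N)$ which give an isomorphism in $\mathcal Q$.

Put $W=\Si B_0$ and $X_N=\Si B_0^N$. Choose $t:J\to S$, with finite acyclic cofiber, such that $W\wedge t$ is null. By Lemma \ref{uniform}, the smash product of $t$ with any sequence is an isomorphism in $\mathcal Q$. Choose $a\ge 1$ greater than the dimension of $J$, and form the cofiber sequence
\[C_N\xrightarrow{\partial}X_N\to X_{N+a}.\]
The sequence $C_N$ is narrow. The composite $X_N\wedge J\to X_N\to W$ is null, and $X_N\wedge J$ has dimension less than $N+a$, so the composite is already null in $X_{N+a}$. Hence there is a map $\sigma:X_N\wedge J\to C_N$ with $\partial\sigma=X_N\wedge t$. Define
\[\phi=(C_N\wedge t)-\sigma\circ(\partial\wedge J):C_N\wedge J\to C_N,\]
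and let $Z'_N$ be its cofiber. This is again a narrow sequence. Since $\partial\phi=0$, the map $\partial$ extends to $\alpha:Z'_N\to X_N$. Let $\beta$ be the composite
\[Z'_N\to\Sigma C_N\wedge J\xrightarrow{\Sigma\partial\wedge t}\Sigma X_N.\]

In $\mathcal Q$, use $t$ to identify $C\wedge J$ with $C$ and $X\wedge J$ with $X$. Then $\sigma$ is a section of $\partial$, so $C\cong X\vee C'$, and $\phi$ is the projection onto $C'$. Its cofiber $Z'$ is therefore isomorphic to $X\vee\Sigma X$, in such a way that $\alpha$ restricts to the identity on the first summand and $\beta$ is the projection onto the second. Thus
\[(\alpha,\beta):Z'_N\to X_N\vee\Sigma X_N\]
is an isomorphism in $\mathcal Q$.

Finally let $Z_N=Z'_N\wedge J$. The map $(\alpha,\beta)\wedge t:Z_N\to X_N\vee\Sigma X_N$ becomes null in $\Si B$, because $\Si B\wedge t$ is null. So it lifts to $D(f_N)$. The map $D(f_N)\to X_N\vee\Sigma X_N$ has cofiber $\Si B$, which is zero in $\mathcal Q$, and therefore the lift is an isomorphism in $\mathcal Q$.
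\end{proof}

We cannot attach cells along these maps, since they are only stable. The following theorem, to be proved in the next section, says that we can do so after composing with a fixed power of a $v_i$ self map.

\begin{theorem}\label{lifting}
Let $f_N$ be an approximation of an amenable space $B$, and let $Z_N$ be narrow. Let $U$ be a finite spectrum of type $i\le n$ with $v_i$ self map $v:\Sigma^dU\to U$, and let $g_N:Z_N\wedge U\to D(f_N)$ be any maps. Then there are an integer $e\ge 1$, independent of $N$, and an approximation $f'_N$ of $B$ such that $D(f'_N)$ is the cofiber of
\begin{equation}\label{composite}
Z_N\wedge\Sigma^{ed}U\xrightarrow{Z_N\wedge v^e}Z_N\wedge U\xrightarrow{g_N}D(f_N).
\end{equation}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{truncation}]
Let $Z_N$ be as in Lemma \ref{stable}. For $0\le i\le n+1$ we construct a finite spectrum $U$ of type $i$, an approximation $f_N$, and maps $g_N:Z_N\wedge U\to D(f_N)$ with uniformly acyclic cofibers. Lemma \ref{stable} is the case $i=0$, with $U=S$.

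Given these for some $i\le n$, apply Theorem \ref{lifting}, and let $U'$ be the cofiber of $v^e$. It has type $i+1$. The octahedral axiom, applied to (\ref{composite}), gives a map $Z_N\wedge U'\to D(f'_N)$ with the same cofiber as $g_N$. This completes the induction.

When $i=n+1$ the spectrum $U$ is acyclic. By Lemma \ref{uniform}, the family $\{Z_N\wedge U\}$ is then uniformly acyclic, and hence so is $\{D(f_N)\}$.
\end{proof}

In order to loop down again we need to know that $\Omega Y_N$ is acyclic. This requires a further argument.

\begin{theorem}\label{loop-acyclic}
Suppose that $\Omega B$ is acyclic, and let $f_N:Y_N\to B$ be an approximation with $\{D(f_N)\}$ uniformly acyclic. Then $\Omega Y_N$ is acyclic for all sufficiently large $N$.
\end{theorem}

This will also be proved in the next section.

\section{\bf Lifting stable maps to the fiber}\label{fiber}

We first describe how $D(f)$ is assembled from the fibers of $f$. Let $f:Y\to B$ be a pointed map with homotopy fiber $\Fib(f)$, and let $Y_b$ be its homotopy fiber over $b\in B$. Define a functor $M_f$ from $B$ to spectra by letting $M_f(b)$ be the fiber of $\Si_+Y_b\to S$. Then
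\[M_f(*)\simeq\Si\Fib(f),\qquad \hocolim_BM_f\simeq D(f).\]
The canonical map $\rho:\Si\Fib(f)\to D(f)$ is the one induced by the map of pairs from $\Fib(f)\to *$ to $f$. If $f$ is $m$-connected, then the values of $M_f$ are $(m-1)$-connected.

A pointed map $z:Z\to\Fib(f)$ determines an extension $f':Y\cup CZ\to B$ of $f$, and there is a cofiber sequence
\begin{equation}\label{attach}
\Si Z\xrightarrow{\rho\circ\Si z}D(f)\to D(f').
\end{equation}

The functor $P_B$ is the left Kan extension of $S$ along the inclusion of the basepoint. So for any functor $M$ from $B$ to spectra the projection formula gives
\begin{equation}\label{projection}
\hocolim_B(M\wedge P_B)\simeq M(*).
\end{equation}
Under this equivalence $M\wedge\epsilon$ induces the canonical map $M(*)\to\hocolim_BM$. In particular, if $\Omega B$ is acyclic, then that map is an $E$-equivalence.

Lastly, for functors $M$ and $P$ on a space $A$ there is a cap product
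\begin{equation}\label{cap}
\hocolim_AM\wedge\holim_AP\to\hocolim_A(M\wedge P),
\end{equation}
induced by the projections from $\holim_AP$ to the values of $P$. It is natural in $P$. When $P=\underline S$, its restriction along the unit $\eta:S\to\holim_A\underline S$ is the identity.

\subsection{Proof of \ref{lifting}}

\begin{proof}
Write $M_N=M_{f_N}$. Choose $c$ so that $f_N$ is $(N-c)$-connected and $Z_N\wedge U$ has dimension at most $N+c$. Let $A=B^{2c}$, a finite complex which does not depend on $N$. The cofiber of $\hocolim_AM_N\to\hocolim_BM_N$ is built from copies of $\Sigma^jM_N(*)$ with $j>2c$, so it is $(N+c)$-connected. Hence $g_N$ lifts to a map
\[\tilde g_N:Z_N\wedge U\to\hocolim_AM_N.\]

Since $A$ is finite, $L_{T(i)}$ commutes with $\holim_A$. By amenability, the map $\epsilon_*:\holim_AP_B\to\holim_A\underline S$ therefore has a section after $T(i)$-localization. The functor $v^{-1}[U,U\wedge-]_*$ inverts $T(i)$-equivalences, so
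\[v^{-1}[U,U\wedge\holim_AP_B]_*\to v^{-1}[U,U\wedge\holim_A\underline S]_*\]
is onto. Lifting the class of $U\wedge\eta$ and clearing denominators, we obtain $e\ge 1$ and a map
\[\mu:\Sigma^{ed}U\to U\wedge\holim_AP_B
\quad\text{with}\quad (U\wedge\epsilon_*)\circ\mu=(U\wedge\eta)\circ v^e.\]
Neither $e$ nor $\mu$ depends on $N$.

Now let $z_N$ be the composite
\begin{align*}
Z_N\wedge\Sigma^{ed}U
&\xrightarrow{\,1\wedge\mu\,}Z_N\wedge U\wedge\holim_AP_B\\
&\xrightarrow{\tilde g_N\wedge 1}\hocolim_AM_N\wedge\holim_AP_B\\
&\longrightarrow\hocolim_B(M_N\wedge P_B)\simeq\Si\Fib(f_N),
\end{align*}
where the last line uses (\ref{cap}), the inclusion $A\subset B$, and (\ref{projection}). By naturality of the cap product with respect to $\epsilon$, the map $\rho\circ z_N$ is (\ref{composite}).

The sequence $Z_N\wedge\Sigma^{ed}U$ is narrow, and $\Fib(f_N)$ is $(N-c-1)$-connected. By Freudenthal's theorem, for large $N$ the source of $z_N$ is the suspension spectrum of a local finite complex with cells in the same dimensions, and $z_N$ is induced by a map of spaces. Attach a cone along this map to obtain $f'_N$. By (\ref{attach}), $D(f'_N)$ is the cofiber of (\ref{composite}). The dimensions of the new cells differ from $N$ by a bounded amount, so $f'_N$ is an approximation.
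\end{proof}

\subsection{Proof of \ref{loop-acyclic}}

\begin{proof}
Let $c\ge 1$ be a constant for the approximation. We claim that for every $k\ge -c$, and all $N$ sufficiently large in terms of $k$, there is a factorization of $f_N$ as
\[Y_N\xrightarrow{j_N}Y'_N\xrightarrow{f'_N}B,\]
with $Y'_N$ a local finite complex, such that:
\begin{itemize}
\item $f'_N$ is $(N+k)$-connected,
\item $\Omega j_N$ is an $E$-equivalence,
\item $\{D(f'_N)\}$ is uniformly acyclic.
\end{itemize}
For $k=-c$ take $j_N$ to be the identity.

Suppose the claim holds for $k$, and write $m=N+k$. For each $N$ choose a finite set of generators $x$ of the $\Z_{(p)}$-module $\pi_m\Fib(f'_N)$. Consider the functor
\[M=\prod_{(N,x)}\Sigma^{-m}M_{f'_N}\]
on $B$. The factors take values in connective spectra. Products commute with homotopy colimits over the finite skeleta of $B$, and for connective functors these compute the homotopy colimit over $B$ through a range which tends to infinity. Therefore
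\[\hocolim_BM\simeq\prod_{(N,x)}\Sigma^{-m}D(f'_N),\]
and this is acyclic by Lemma \ref{uniform}. Since $\Omega B$ is acyclic, the remark after (\ref{projection}) shows that
\[M(*)=\prod_{(N,x)}\Sigma^{-m}\Si\Fib(f'_N)\]
is acyclic.

The generators $x$ together define a map $S\to M(*)$. By Lemma \ref{extension} it extends over a connective finite acyclic spectrum $F$. So every $x$ extends to a map $\Sigma^mF\to\Si\Fib(f'_N)$, with the same $F$ for all $N$ and $x$. For large $N$, Freudenthal's theorem realizes these by maps of spaces $\Sigma A\to\Fib(f'_N)$, where $A$ is a local finite complex with $\Si A\simeq\Sigma^{m-1}F$. Attach cones along them to obtain $f''_N:Y''_N\to B$. By Lemma \ref{cone}, $\Omega Y'_N\to\Omega Y''_N$ is an $E$-equivalence. By (\ref{attach}) there is a cofiber sequence
\[\bigvee_x\Sigma^mF\to D(f'_N)\to D(f''_N),\]
so $\{D(f''_N)\}$ is uniformly acyclic. The first two terms are $(m-1)$-connected, and the map between them is onto in $\pi_m$ by the relative Hurewicz theorem. Hence $D(f''_N)$ is $m$-connected, and $f''_N$ is $(m+1)$-connected. This proves the claim.

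Take $k=3c$. Since $\dim Y_N\le N+c$, the map $f_N$ lifts through $f_{N+2c}$ to a map $h_N:Y_N\to Y_{N+2c}$. Since $\dim Y_{N+2c}\le N+3c$, the map $f_{N+2c}$ lifts through $f'_N$ to a map $r_N:Y_{N+2c}\to Y'_N$. Both $r_Nh_N$ and $j_N$ are lifts of $f_N$, and $\dim Y_N<N+3c$, so they are homotopic. Thus $\Omega h_N$ is injective in $E$-homology for all large $N$. The mapping telescope of
\[Y_N\to Y_{N+2c}\to Y_{N+4c}\to\cdots\]
is equivalent to $B$, and looping commutes with telescopes. So $\tilde E_*\Omega Y_N$ injects into $\tilde E_*\Omega B=0$.
\end{proof}

\section{\bf Conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
By downward induction on $m$, ending at $m=n+1$, we construct an $(m-1)$-connected acyclic finite $p$-torsion complex $V_m$ with $\pi_mV_m\cong\pi$, such that $\Omega V_m$ is acyclic if $m\ge n+2$.

Start with the Moore spectrum of $\pi$ and take successive cofibers of $v_i$ self maps for $1\le i\le n$. The result is a connective finite acyclic spectrum $F$ with $\pi_0F\cong\pi$. For $m$ large, $\Sigma^{m-1}F$ is the suspension spectrum of an $(m-2)$-connected finite $p$-torsion complex $A$. Put $V_m=\Sigma A$. Its loop space is acyclic by the James splitting.

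Suppose $V_m$ is given and $m\ge n+2$. Let $B=\Omega V_m\vee\Sigma\Omega V_m$. This space is $(m-2)$-connected, its homotopy groups are finite $p$-groups, and $\pi_{m-1}B\cong\pi$. By Theorem \ref{example} it satisfies the hypotheses of Theorem \ref{truncation}. Let $V_{m-1}$ be the resulting acyclic complex $Y_N$, for $N$ large. It has the same homotopy groups as $B$ through dimension $m-1$. It is simply connected and its total reduced homology is a finite $p$-group, so it is equivalent to an ordinary finite complex. If $m-1\ge n+2$, then $\Omega B$ is acyclic by Theorem \ref{example}(2), and $\Omega V_{m-1}$ is acyclic by Theorem \ref{loop-acyclic}. This completes the induction.

Take $V=V_{n+1}$. Since $H_{n+1}(V;\Z/p)\ne 0$, Lemma \ref{symmetric} at height $n+1$ shows that the type of $V$ is exactly $n+1$. The complex $\Sigma V$ gives $d_n\le n+2$, and Lemma \ref{symmetric} gives the opposite inequality.
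\end{proof}

Call a space {\it exhaustible} if every map into it from a finite complex factors, up to homotopy, through an acyclic finite complex.

\begin{proof}[Proof of Theorem \ref{postnikov}]
If $X$ is such a telescope, then $\tilde H_j(X;\Z/p)=0$ for $j\le n$ by Lemma \ref{symmetric}. The first nontrivial homotopy group of $X$ is a finite $p$-group, so it has a quotient $\Z/p$. Hence $X$ is $n$-connected.

For the converse, let $V$ be as in Theorem \ref{main} and let $m\ge n+1$. By the Dold--Thom theorem $K(\pi,m)$ is a retract of $SP^\infty\Sigma^{m-n-1}V$, so it is exhaustible by Lemma \ref{symmetric}. By Lemma \ref{fibration} and induction over the Postnikov tower, every $n$-connected $X$ as in the statement is exhaustible. Give $X$ a cell structure with finite skeleta. Each inclusion $X^k\to X$ factors through an acyclic finite complex, and by compactness so does $X^k\to X^{k'}$ for some $k'>k$. Iterating, we obtain a sequence of acyclic finite complexes interleaved with the skeleta. Its telescope is equivalent to $X$.
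\end{proof}

\section{\bf Appendix}

\begin{lemma}\label{extension}
If $W$ is an acyclic spectrum, then every map $S\to W$ extends over the inclusion of the bottom cell $S\to F$ of a connective finite acyclic spectrum.
\end{lemma}

\begin{proof}
Suppose the map has been extended over a connective finite spectrum $U$ of type $i\le n$, with self map $v$. Since $v^{-1}[U,W]_*=0$, the extension is killed by a power of $v$. So it extends further over the cofiber of that power, which is connective and has type $i+1$. Start with $U=S$.
\end{proof}

\begin{lemma}\label{uniform}
Uniformly acyclic families are closed under termwise retracts, cofibers, suspensions by varying integers, and smash products with arbitrary families. A finite acyclic spectrum is uniformly acyclic. Any product of members of a uniformly acyclic family, with repetitions allowed, is acyclic.
\end{lemma}

\begin{proof}
In the first statement only cofibers need comment. Let $W'\to W\to W''$ be a cofiber sequence, and suppose that $W'\wedge t'$ and $W''\wedge t''$ are null. Then $W\wedge t''$ factors through $W'$, so $W\wedge t''\wedge t'$ is null. The cofiber of $t''\wedge t'$ is finite and acyclic, and it does not depend on the member of the family.

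For a finite acyclic spectrum $U$, take $\iota$ to be the unit $S\to DU\wedge U$, where $DU$ is the Spanier--Whitehead dual. Evaluation provides the retraction.

Finally, $\prod W_\lambda$ is a retract of $\prod(W_\lambda\wedge F)$. Since $F$ is finite this is $(\prod W_\lambda)\wedge F$, which is acyclic.
\end{proof}

\begin{lemma}\label{cone}
Let $A$ and $Y$ be pointed connected spaces with $A$ acyclic. For any map $\Sigma A\to Y$, the map $\Omega Y\to\Omega(Y\cup C\Sigma A)$ is an $E$-equivalence.
\end{lemma}

\begin{proof}
The functor $L_E\Si_+\Omega$, from pointed connected spaces to $E$-local $A_\infty$ ring spectra, preserves homotopy colimits, since it is left adjoint to $BGL_1$. By the James splitting it takes $\Sigma A\to *$ to an equivalence. So it takes every homotopy pushout of this map to an equivalence.
\end{proof}

The next lemma is due to Bousfield \cite{BO82}. See also Chapter 4 of \cite{DF}.

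\begin{lemma}\label{symmetric}
If $V$ is a $K(n)$-acyclic finite complex, then so is each symmetric product $SP^kV$, and $\tilde H_j(V;\Z/p)=0$ for $j\le n$.
\end{lemma}

\begin{proof}
The orbit space of a $\Sigma_k$-complex is the homotopy colimit of its fixed point sets over the orbit category, whose nerve is contractible. The fixed point sets of $V^{\times k}$ are powers of $V$, so they are $K(n)$-acyclic. Hence so are $SP^kV$ and $SP^\infty V$, and so is the retract $K(\tilde H_jV,j)$ of the latter. The group $\tilde H_jV$ is finite, as $V$ is rationally acyclic. If its order is divisible by $p$, then $j>n$ by \cite{RW}, or by the appendix of \cite{JW} when $p=2$.
\end{proof}

\begin{lemma}\label{fibration}
If the base and the fiber of a fibration $X\to B$ are exhaustible, then so is $X$.
\end{lemma}

\begin{proof}
Let $L\to X$ be a map from a finite complex. Factor $L\to B$ through an acyclic finite complex and pull back. After subdivision and a homotopy, we may then assume that $B$ is an acyclic finite simplicial complex and that $L\to B$ is simplicial. For a closed simplex $\sigma$ of $B$, let $L_\sigma$ and $X_\sigma$ be its preimages. Each $X_\sigma$ is equivalent to the fiber.

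By induction on the dimension of $\sigma$ we construct acyclic finite complexes $W_\sigma$ with compatible maps to $X_\sigma$. Let $W_{\partial\sigma}$ be the colimit of the $W_\tau$ over the proper faces of $\sigma$. The map $L_\sigma\cup_{L_{\partial\sigma}}W_{\partial\sigma}\to X_\sigma$ factors through an acyclic finite complex $W_\sigma$. Using a mapping cylinder, we arrange that the factorization is strict and that its first map is the inclusion of a subcomplex.

Then $L\to X$ factors through the finite complex $W=\bigcup_\sigma W_\sigma$, which is the homotopy colimit of the $W_\sigma$. Collapsing each $W_\sigma$ to a point gives an $E$-equivalence from $W$ to the nerve of the poset of simplices, which is $B$. So $W$ is acyclic.
\end{proof}

\end{document}
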